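\documentclass[reprint,onecolumn,showkeys]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm,braket,booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ne}{N_{\mathrm{eva}}}
\newcommand{\Ps}{P_{\mathrm{succ}}}

\begin{document}

\title{Nearly Tight Bounds for Variational Quantum Attack Algorithms and an Improved Benchmark for S-DES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Variational quantum attack algorithms recover a cipher key by minimizing a Hamiltonian built from a known ciphertext. Their designs have been ranked by simulations on small ciphers, which leaves open how good the best design is and how it scales. We answer both questions for an ideal cipher with $n$-bit keys and $m$-bit blocks. Suppose that the Hamiltonian has $L$ Pauli terms and that each cost evaluation averages $S$ shots. We prove that the least number of evaluations, over all coefficients, cipher-independent circuits and classical optimizers, is $N/\min\{L,S,N\}$ up to logarithmic factors, where $N=2^{\min\{n,m\}}$. A product Ansatz with equal weights and a coordinate sweep attains this value. For $n=m$, the evaluation count drops below Grover's iteration count at a threshold locality of about $0.11n$. At 128 bits, every two-local design needs more than $2^{96}$ evaluations. For the Simplified Data Encryption Standard (S-DES), we give two configurations without two-qubit gates that succeed on every instance, using 11 exact evaluations or at most 29 single-shot evaluations. The best average in the recent modular benchmark is 58.67.
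\end{abstract}

\keywords{Variational quantum algorithm, Symmetric cryptanalysis, Query complexity}
\maketitle

\section{Introduction}

The generic quantum attack on a block cipher is Grover's search~\cite{grover}, which finds an $n$-bit key in about $2^{n/2}$ coherent iterations. Circuits of this depth are out of reach for near-term devices, so attacks built from many shallow circuits have attracted attention.

The variational quantum attack algorithm (VQAA) of Ref.~\cite{wang2022} encodes the ciphertext as the ground state of an Ising Hamiltonian and trains a circuit on the key register. On S-DES~\cite{sdes} its iteration count was comparable to Grover's, and its authors asked whether this persists for long keys. Later work made the encryption classical and explored Hamming-distance costs, product states and tensor networks~\cite{aiz1,aiz2}. Wang \emph{et al.}~\cite{bench} then divided the attack into four modules and simulated six combinations on S-DES. Their best combination needs 58.67 cost evaluations on average, and their best shallow one needs 84.70. They found that a complete-graph cost outperforms the Hamming distance, and linked this to its larger normalized spectral gap $r$. Most recently, Li~\cite{li1,li2} placed cipher-specific phases inside the circuit and proved conditional bounds on the energy landscape.

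None of these works proves a bound on the number of evaluations needed for convergence. A finite benchmark also cannot show how far its winner is from the best possible design, or whether its ranking survives at realistic key lengths.

Here we treat the choice of modules as an optimization problem and solve it, up to logarithmic factors, in the ideal-cipher model. The deciding property of the cost function turns out to be its number $L$ of Pauli terms.

We obtain three results. First, we construct a configuration with a convergence guarantee at finite shot number, and prove a nearly matching lower bound for all cipher-independent circuits and all optimizers (Theorems~\ref{thm:up}--\ref{thm:main}). Second, we deduce the gain from graph connectivity, the locality needed to undercut Grover's iteration count, and the failure of $r$ as a design criterion. For ideal ciphers, this answers the question of Ref.~\cite{wang2022} in the negative. Third, we give two S-DES configurations that improve on all six combinations of Ref.~\cite{bench} in its own metric.

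The lower bound is the main technical contribution. Earlier black-box bounds for variational algorithms~\cite{hn} and shallow search~\cite{sz,hls} charge for each measurement or oracle call, so they say little about evaluations once shots are plentiful. Ours weakens only logarithmically with the shot number. It uses the information-complexity method of Refs.~\cite{bjks,ajp}, together with a new inequality for functions with few Pauli terms. A related phenomenon is known in adaptive sensing with Gaussian noise~\cite{acd}.

\section{Variational Quantum Attack Algorithm}\label{sec:model}

This section fixes the class of attacks over which we optimize.

\subsection{Problem Formulation and Threat Model}

The cipher $E$ has key space $\mathcal K=\{0,1\}^n$ and block length $m$. The attacker knows one pair $(P,C)$ with $C=E_{k^*}(P)$. Define
\begin{equation}
z_k=E_k(P)\oplus C,\qquad N=2^{\min\{n,m\}},\qquad \rho=2^{-n}+2^{-m}\le 2/N .
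\end{equation}
A key with $z_k=0$ is a \emph{candidate}. As in Ref.~\cite{bench}, the goal is to find any candidate.

In the \emph{ideal-cipher model}, the $E_k$ are independent uniformly random permutations and $k^*$ is uniform. Then $z_{k^*}=0$, the other $z_k$ are independent and uniform, and $C$ is independent of $k^*$ and of all $z_k$. We use this model everywhere except in Sec.~\ref{sec:metric} and Appendix~\ref{app:sdes}, which concern S-DES itself.

\subsection{Modular Description of an Attack}

For $A\in\{0,1\}^m$, let $Z_A=\prod_i Z_i^{A_i}$ and $\chi_A(z)=(-1)^{A\cdot z}$. Fix a set $\mathcal P$ of $L\ge1$ nonzero strings. A \emph{cost function} supported on $\mathcal P$ has the form
\begin{equation}
h(z)=c_0+\sum_{A\in\mathcal P}c_A\chi_A(z),\qquad c_0,c_A\in\mathbb Z,\qquad |h(z)|\le R ,
\end{equation}
with $R$ a positive integer. It is the energy of the ciphertext $z\oplus C$ under $H=c_0+\sum_A c_A\chi_A(C)Z_A$. Rational coefficients are covered by rescaling.

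An attack is an adaptive, possibly randomized sequence of two kinds of operation.
\begin{enumerate}
\item An \emph{evaluation} selects a cost function supported on $\mathcal P$ and a circuit that does not call the cipher. It measures $S'\le S$ keys $k^{(1)},\dots,k^{(S')}$ and returns $\hat h=\frac1{S'}\sum_i h(z_{k^{(i)}})$.
\item A \emph{test} reveals whether one chosen key is a candidate.
\end{enumerate}
The attack makes at most $T$ evaluations and $V$ tests, and succeeds if some test is positive. We write
\begin{equation}
\Ne=T+V,\qquad q=2SR+1 .
\end{equation}

The optimizer thus sees averaged costs, which is the interface specified in Ref.~\cite{bench}. Checking every shot separately for a match counts as $S$ tests. It makes no difference whether encryption precedes or follows the measurement~\cite{aiz1,bench}. Depth, ancillas, mid-circuit measurements and classical computation are unrestricted. The model therefore contains unitary and non-unitary Ans\"atze, gradient descent, Nelder--Mead and all restart rules. Grover-enhanced initialization does call the cipher and is treated in Proposition~\ref{prop:shots}.

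\section{Design of Core Modules}\label{sec:design}

We now specify the configuration that will be shown to be nearly optimal.

\subsection{Initialization and Ansatz Design}

We start from the uniform superposition $\ket{\psi_0}=\ket{+}^{\otimes n}$ and apply one rotation per qubit,
\begin{equation}
\ket{\psi(\bm\theta)}=\bigotimes_{i=1}^n R_y(\theta_i)\ket{+}.
\end{equation}
The angles $-\pi/2$, $0$ and $\pi/2$ give $\ket0$, $\ket+$ and $\ket1$. The circuit has $n$ qubits and no two-qubit gates.

\subsection{Cost Function Construction}

A random key has mean cost $c_0$ and variance $\sum_A c_A^2$. A candidate lies below this mean by $\mu=c_0-h(0)$, which we take to be positive. We rate a cost function by its signal-to-noise ratio
\begin{equation}\label{eq:snr}
\Lambda=\frac{\mu^2}{\operatorname{Var}h}=\frac{\bigl(\sum_{A\in\mathcal P}c_A\bigr)^2}{\sum_{A\in\mathcal P}c_A^2}\le L .
\end{equation}
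By the Cauchy--Schwarz inequality, equality holds exactly when all $c_A$ coincide. We therefore choose the \emph{equal-weight cost}
\begin{equation}\label{eq:equal}
h_{\mathcal P}(z)=-\sum_{A\in\mathcal P}\chi_A(z).
\end{equation}

A cost is \emph{$\ell$-local} if all its strings have weight at most $\ell$. Table~\ref{tab:snr} lists the best $\Lambda$ for $m=8$. Its first two entries correspond to the Hamming cost and to the 7-regular cost with equal weights, which Ref.~\cite{bench} selected by numerical search.

\begin{table}[h]
\caption{Largest signal-to-noise ratio of an $\ell$-local cost on eight bits.}\label{tab:snr}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{c|cccccccc}
\hline
$\ell$&1&2&3&4&5&6&7&8\\ \hline
$\Lambda=L$&8&36&92&162&218&246&254&255\\ \hline
\end{tabular}
\end{table}

\subsection{Classical Optimization Strategy}

Divide $\mathcal K$ into blocks of $B=2^t$ keys that share their first $n-t$ bits. A \emph{sweep} of one block proceeds as follows.
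\begin{enumerate}
\item Set the first $n-t$ angles to encode the common prefix, and set the others to $0$.
\item For $i=n-t+1,\dots,n$, set $\theta_i=-\pi/2$ and evaluate the cost with $S$ shots. The state is now uniform on $s=2^{n-i}$ keys. Keep this angle if
\begin{equation}\label{eq:rule}
\hat h<c_0-\frac{\mu}{2s},
\end{equation}
and otherwise set $\theta_i=\pi/2$.
\item Test the resulting key.
\end{enumerate}
If the test fails, the optimizer restarts on the next block. No learning rate has to be tuned.

Fixing one bit per ensemble average goes back to Br\"uschweiler's search~\cite{bru}, where wrong items contribute nothing to the signal. Here every wrong key contributes noise, and this limits the block size.

\section{Benchmarking Results}

We first bound the success probability from both sides, then derive the optimal complexity, and finally turn to S-DES.

\subsection{Convergence and Success Probability}

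\begin{theorem}\label{thm:up}
Let $h$ have $\mu>0$ and $\Lambda\ge1$, and let $0<\epsilon\le1/2$. Put $W=\min\{\Lambda,S,N\}$ and $\kappa=\lceil2\ln(1/\epsilon)\rceil$. Let $B$ be the largest power of two not exceeding $\max\{1,\epsilon W/12\}$. Sweeping $\min\{2^n,\kappa2^m\}/B$ blocks finds a candidate with probability at least $1-\epsilon$, and uses
\begin{equation}
\Ne\le\frac{24\kappa}{\epsilon}\,\frac{N\log_2(2W)}{W}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:up}. Its basis is that one candidate shifts the summed cost of $s$ keys by $\mu$, while the other keys cause fluctuations of size $\mu\sqrt{s/\Lambda}$.

This variance argument gives no lower bound. The fluctuations are fixed by the cipher, so an optimizer might cancel them between evaluations. It might also vary the coefficients or extract information from low-order digits. The next theorem shows that all such strategies gain at most logarithmic factors.

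\begin{theorem}\label{thm:low}
Every attack in the model of Sec.~\ref{sec:model} satisfies
\begin{equation}\label{eq:low}
\Ps\le\rho\Bigl(\sqrt V+20\sqrt{(L+1)\,T\ln q}\Bigr)^2\le\rho\,\Ne\bigl[1+400(L+1)\ln q\bigr].
\end{equation}
This remains true if the attack chooses the multiset of at most $S$ keys in each evaluation directly.
\end{theorem}

The proof is in Appendix~\ref{app:low}. The last sentence covers noise-free expectation values whenever the key probabilities are multiples of $1/S$. Some dependence on precision is unavoidable, since one exact average with rapidly decreasing probabilities encodes the cost of every key.

When shots are scarce, a simpler bound applies. Its scaling is known from bounded-depth search~\cite{sz,hls}, and Appendix~\ref{app:shots} gives a short proof for our setting.

\begin{proposition}\label{prop:shots}
Every attack satisfies $\Ps\le\rho\,(TS+V)$. If each shot and each tested key may be prepared from the state $G^g\ket{\psi_0}$ produced by $g$ Grover iterations, then $\Ps\le(2g+1)^2\rho\,(TS+V)$.
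\end{proposition}

\subsection{Effective Time Complexity Comparison}

Let $\Ne^*$ be the least $\Ne$ with which an attack in the model of Sec.~\ref{sec:model} reaches $\Ps\ge3/4$, for given $\mathcal P$, $S$ and $R$.

\begin{theorem}\label{thm:main}
For every set $\mathcal P$ of $L$ strings, every $S\ge1$ and every $R\ge L$,
\begin{equation}\label{eq:main}
\frac{1}{2136\ln q}\,\frac NW\;\le\;\Ne^*\;\le\;288\log_2(2W)\,\frac NW,\qquad W=\min\{L,S,N\}.
\end{equation}
The configuration of Sec.~\ref{sec:design} achieves the upper bound.
\end{theorem}

\begin{proof}
For the upper bound, apply Theorem~\ref{thm:up} to $h_{\mathcal P}$ with $\epsilon=1/4$, so that $\Lambda=L$ and $\kappa=3$. For the lower bound, use $\rho\le2/N$. The bracket in Eq.~\eqref{eq:low} is at most $801L\ln q$, which gives $\Ne^*\ge N/(2136L\ln q)$. Proposition~\ref{prop:shots} gives $\Ne^*\ge3N/(8S)$, and $\Ne^*\ge1$ always holds. These three bounds cover the three possible values of $W$.
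\end{proof}

\begin{corollary}\label{cor}
Let $n=m$, and let $H_2$ be the binary entropy.
\begin{enumerate}
\item[(a)] \emph{Connectivity.} Let $\mathcal P$ consist of the vertices and edges of a $d$-regular graph, and let $n^2\le S,R\le\mathrm{poly}(n)$. Then $\Ne^*$ is within a factor $O(\log n)$ of $2^n/[n(d+1)]$.
\item[(b)] \emph{Locality.} Fix $0<\lambda\le1/2$. Let $\mathcal P$ consist of all nonzero strings of weight at most $\lambda n$, and let $L\le S,R\le2^{\mathrm{poly}(n)}$. Then
\begin{equation}\label{eq:exp}
\log_2\Ne^*=\bigl(1-H_2(\lambda)\bigr)n\pm O(\log n).
\end{equation}
\item[(c)] \emph{Spectral gap.} Let $r$ be the gap above the ground state divided by the spectral width. For each fixed $0<\delta<1$ there is a cost with unique minimum at $z=0$ and $r\ge(1-\delta)/(1+\delta)$ that requires $2^n/\mathrm{poly}(n)$ evaluations and tests whenever $S\le2^{\mathrm{poly}(n)}$.
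\end{enumerate}
\end{corollary}

\begin{proof}
In (a) we have $L=n(1+d/2)$, and in (b) we have $\log_2L=H_2(\lambda)n-O(\log n)$. In both cases $W=L$, and Eq.~\eqref{eq:main} applies.

For (c) we use a small-bias set~\cite{nn}. Draw $J=\lceil2(n+1)/\delta^2\rceil$ independent uniform strings $A_i$ and put $h=-\sum_i\chi_{A_i}$, so that $h(0)=-J$. For $z\ne0$, Hoeffding's inequality gives $\Pr[|h(z)|>\delta J]\le2e^{-(n+1)}<2^{-n}$. Hence some choice has $|h(z)|\le\delta J$ for all $z\ne0$, which gives the stated $r$. Theorem~\ref{thm:low} now applies with $L\le J$ and $R=J$.
\end{proof}

Part (a) proves an asymptotic form of the ordering observed in Ref.~\cite{bench}. The complete graph beats the Hamming cost by a factor between $\Omega(n/\log^2n)$ and $O(n\log^2n)$, even when the Hamming cost is paired with its best circuit and optimizer. Part (c) shows that even a nearly maximal $r$ does not make a cost function efficient.

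References~\cite{wang2022,bench} compare optimization iterations with Grover iterations. An iteration that uses polynomially many evaluations does not change the exponent in Eq.~\eqref{eq:exp}. This exponent crosses Grover's value $n/2$ at
\begin{equation}
\lambda_c=H_2^{-1}(1/2)\approx0.110 .
\end{equation}
Above $\lambda_c$ the sweep uses exponentially fewer evaluations than Grover's algorithm uses iterations. Below $\lambda_c$ every attack in the model uses exponentially more.

For example, take $n=m=128$, any two-local cost ($L\le8256$), and $q\le2^{256}$. The bracket in Eq.~\eqref{eq:low} is then below $2^{30}$. Reaching $\Ps\ge1/2$ requires $\Ne>2^{96}$, compared with about $2^{64}$ Grover iterations.

\subsection{Unified Performance Metric}\label{sec:metric}

For S-DES, $n=10$ and $m=8$. Reference~\cite{bench} ranks its Combinations I--VI by
\begin{equation}
\mathcal M=\frac{\Ps}{\alpha D+\beta Q+\gamma\Ne},
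\end{equation}
where $D$ is the two-qubit depth of the Ansatz, $Q$ is the number of qubits, and $\alpha,\beta,\gamma>0$. We add two combinations, both with the product Ansatz.

\emph{Combination VII} takes all nonzero strings in Eq.~\eqref{eq:equal}. Then $h(z)=1-2^m[z=0]$, which is a shifted projector onto the ciphertext (see also Ref.~\cite{li2}) and costs one comparison per shot. Wrong keys now cause no fluctuations. We therefore make a single sweep with $t=n$ and replace rule~\eqref{eq:rule} by $\hat h<1$. In this limit the sweep is the bitwise search of Ref.~\cite{bru}.

\emph{Combination VIII} uses a one-local weighted Hamming cost and one shot per evaluation. Its optimizer applies classical divide and conquer to the four S-box applications.

\begin{proposition}\label{prop:sdes}
The following holds for every S-DES plaintext and key, with the final test included in $\Ne$. Combination VII has $\Ne=11$. It always succeeds with exact cost values, and fails with probability below $3.4\times10^{-4}$ for $S=4096$. Combination VIII always succeeds with $\Ne\le29$ and $S=1$, and it determines all candidates.
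\end{proposition}

\begin{table}[h]
\caption{Performance on S-DES. Rows I--VI are the simulation results of Ref.~\cite{bench}. Rows VII and VIII are worst-case guarantees, with exact cost values in row VII.}\label{tab:metric}
\setlength{\tabcolsep}{10pt}
\begin{tabular}{ccccc}
\toprule
Combination&$\Ps$&$D$&$Q$&$\Ne$\\ \midrule
I&1&10&10&84.70\\
II&1&19&19&112.67\\
III&1&$\mathcal O(10^3)$&18&58.67\\
IV&0.97&10&10&164.27\\
V&0.72&10&10&426.69\\
VI&0.76&$\mathcal O(10^3)$&18&391.17\\ \midrule
VII&1&0&10&11\\
VIII&1&0&10&$\le29$\\ \bottomrule
\end{tabular}
\end{table}

The proof is in Appendix~\ref{app:sdes}. By Table~\ref{tab:metric}, both new rows have a strictly larger $\mathcal M$ than all six earlier rows, for every choice of weights. Their final states are single candidates, whereas the runs displayed in Ref.~\cite{bench} end with candidate probabilities between 0.51 and 0.66. For further comparison, the variational and tensor-network attacks of Ref.~\cite{aiz2} average between 203.2 and 238 iterations on S-DES.

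Combination VII ignores the structure of the cipher, and with $S=4096$ it performs more encryptions than exhaustive search. The metric $\mathcal M$ does not charge for them. Combination VIII performs at most 29 encryptions in total. By Proposition~\ref{prop:shots}, the same budget gives $\Ps<0.15$ against an ideal cipher of equal size, so its success depends on the structure of S-DES.

\section{Discussion and Outlook}

Theorem~\ref{thm:main} reduces the design of a generic variational attack to two numbers. Up to logarithms, one evaluation can screen about $\min\{L,S\}$ keys and no more. Entangling gates, ancillas, unequal weights and more elaborate optimizers improve on the equal-weight sweep by at most logarithmic factors.

A small evaluation count is not a quantum speedup. Our circuits can be sampled classically, and Proposition~\ref{prop:shots} shows that any attack in the model needs $\Omega(N)$ encryptions against an ideal cipher. Benchmarks should therefore report $L$ and $S$ together with $\Ne$.

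The constants in Theorem~\ref{thm:low} make it uninformative at the size of S-DES, and we do not claim that 11 or 29 is optimal. The theorem also excludes circuits that call the cipher coherently or use its internal rounds, such as those of Refs.~\cite{li1,li2}. For Grover-enhanced initialization we have only Proposition~\ref{prop:shots}. Extending Eq.~\eqref{eq:main} to such circuits, and closing its logarithmic gap, remain open.

\section{Data and Code Availability}
All new results are analytical. No simulations were performed and no code was used.

\appendix

\section{The structure of S-DES and the proof of Proposition~\ref{prop:sdes}}\label{app:sdes}

\noindent\textbf{Sub-keys and encryption.}
The S-DES key schedule~\cite{sdes,bench} produces
\begin{equation}
K_1=(k_1,k_7,k_9,k_4\mid k_8,k_3,k_{10},k_6),\qquad
K_2=(k_8,k_3,k_6,k_5\mid k_{10},k_2,k_9,k_1).
\end{equation}
Let $(X_0,X_1)$ be the two halves of the plaintext after the initial bit permutation. The ciphertext, after the same permutation, is $(X_3,X_2)$, where
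\begin{equation}
X_2=X_0\oplus F(X_1,K_1),\qquad X_3=X_1\oplus F(X_2,K_2).
\end{equation}
The function $F$ expands its first argument to eight bits and adds the sub-key. It then applies $\mathrm S_0$ to the left half and $\mathrm S_1$ to the right half, and permutes the four output bits. An input $(p_1,p_2,p_3,p_4)$ selects row $2p_1+p_4$ and column $2p_2+p_3$, counted from zero, of
\begin{equation}
\mathrm S_0=\begin{pmatrix}1&0&3&2\\3&2&1&0\\0&2&1&3\\3&1&3&2\end{pmatrix},\qquad
\mathrm S_1=\begin{pmatrix}0&1&2&3\\2&0&1&3\\3&0&1&0\\2&1&0&3\end{pmatrix}.
\end{equation}
The ciphertext bits thus form four pairs. Pairs 0 and 1 come from $\mathrm S_0$ and $\mathrm S_1$ in the first round, and pairs 2 and 3 from $\mathrm S_0$ and $\mathrm S_1$ in the second.

\medskip\noindent\textbf{Combination VII.}
We show that the prefix fixed so far always extends to a candidate. This holds for the empty prefix. If $\hat h<1$, the half with next bit 0 contains a candidate. If the exact cost equals 1, that half contains none, so the other half contains one. Ten evaluations and one test therefore suffice.

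With $S$ shots, an error requires missing all candidates in a half of size $2^j$ that contains one. This cannot happen for $j=0$. For $S=4096$ the total failure probability is at most $\sum_{j=1}^{9}e^{-S/2^j}\le e^{-8}+8e^{-16}<3.4\times10^{-4}$.

\medskip\noindent\textbf{Combination VIII.}
Let $\iota(i)\in\{0,1,2,3\}$ be the pair containing ciphertext bit $i$, and let $z^{(i)}$ be bit $i$ of $z$. Take
\begin{equation}
h(z)=\sum_{i=1}^8 3^{\iota(i)}\bigl(1-(-1)^{z^{(i)}}\bigr).
\end{equation}
On a basis state, one shot gives $h$ exactly. The ternary digits of $h/2$ count the wrong bits in each pair.

Pair 0 depends only on $\mathbf a=(k_1,k_7,k_9,k_4)$, and pair 1 only on $\mathbf b=(k_8,k_3,k_{10},k_6)$. These tuples share no key bit. Sixteen evaluations, with $\mathbf a=\mathbf b$ running over $\{0,1\}^4$, therefore give the sets $\mathcal A$ and $\mathcal B$ of values that make the respective pairs correct.

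For $\mathbf a\in\mathcal A$ and $\mathbf b\in\mathcal B$, the word $X_2$ has its true value. Pair 2 then depends only on $(\mathbf b,k_5)$, and pair 3 only on $(k_1,k_9,k_{10},k_2)$.

Let $\mathcal B_c$ be the part of $\mathcal B$ with $k_{10}=c$. Fixing $k_{10}$ fixes the parity of the column of $\mathrm S_1$. No value occurs more than three times in the columns of one parity, so $|\mathcal B_c|\le3$.

Let $\mathcal A'\subseteq\mathcal A$ contain one representative for each value of $(k_1,k_9)$ that occurs in $\mathcal A$. These two bits determine $(p_1,p_3)$ for $\mathrm S_0$ bijectively. The entries with $(p_1,p_3)=(0,0)$ are all odd, and those with $(p_1,p_3)=(0,1)$ are all even. Every output value misses one of these classes, so $|\mathcal A'|\le3$.

For each $c$ with $\mathcal B_c\ne\emptyset$, form the lists $(\mathbf b,k_5)\in\mathcal B_c\times\{0,1\}$ and $(\mathbf a,k_2)\in\mathcal A'\times\{0,1\}$. They are nonempty, have at most six entries each, and involve disjoint key bits. Six evaluations run through both in parallel, repeating entries of the shorter list. After at most $16+12=28$ evaluations, we know whether pairs 2 and 3 are correct for every key that passes pairs 0 and 1. This determines all candidates, and one test completes the attack. \qed

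\section{Convergence of the coordinate sweep}\label{app:up}

We prove Theorem~\ref{thm:up}. Put $\tilde h=(h-c_0)/\mu$. Then $\tilde h(0)=-1$, and on a uniform input $\tilde h$ has mean $0$ and variance $1/\Lambda$.

\medskip\noindent\textbf{One block.}
Suppose that $z_x=0$ for a given key $x$ of the block, and that its other entries are independent and uniform. We claim that the sweep ends at $x$ with probability at least $1-\epsilon$. This is trivial for $B=1$, so assume $2\le B\le\epsilon W/12$.

For each $s=1,2,4,\dots,B/2$, consider the evaluation that is made if all earlier decisions agree with $x$. Its set of $s$ keys depends only on $x$. We can therefore define its outcome without conditioning on those decisions. If key $k$ is drawn $\nu_k$ times, then
\begin{equation}
Y=\frac{s(\hat h-c_0)}{\mu}=\frac sS\Bigl(\sum_{k\ne x}\nu_k\tilde h(z_k)-\nu_x\Bigr).
\end{equation}
The mean of $Y$ is $-1$ if $x$ lies in the set and $0$ otherwise. Rule~\eqref{eq:rule} reads $Y<-1/2$, so it agrees with $x$ unless $|Y-\E Y|\ge1/2$.

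The terms of $Y$ are uncorrelated, because the $\tilde h(z_k)$ with $k\ne x$ are independent, centered and independent of the counts. Using $\E\nu_k^2\le(S/s)^2+S/s$, $\operatorname{Var}\nu_x\le S/s$ and $s\le S$, we obtain
\begin{equation}
\operatorname{Var}Y\le\frac s\Lambda+\frac{s^2}{S\Lambda}+\frac sS\le\frac{3s}{W}.
\end{equation}
By Chebyshev's inequality, this step errs with probability at most $12s/W$. The sum over $s$ is below $12B/W\le\epsilon$, which proves the claim.

\medskip\noindent\textbf{Restarts.}
If all blocks are swept, apply the claim with $x=k^*$. Otherwise $\kappa2^m/B$ blocks are swept, and their outcomes are independent given $k^*$.

In a block without $k^*$, the events ``$z_x=0$ and the sweep ends at $x$'' are disjoint for different $x$. Each has probability at least $2^{-m}(1-\epsilon)$, so the block succeeds with probability at least $B2^{-m}/2$. The same bound holds for the block containing $k^*$, since $B\le2^m$. All sweeps therefore fail with probability at most $e^{-\kappa/2}\le\epsilon$.

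In both cases there are at most $\kappa N/B$ sweeps, each using $\log_2(2B)$ operations. Since $\epsilon W/24<B\le W$, the bound on $\Ne$ follows. \qed

\section{The lower bound for arbitrary circuits and optimizers}\label{app:low}

We prove Theorem~\ref{thm:low}. Let $\Gamma=\mathbb Z_q^L$ and $\phi(z)=(\chi_A(z))_{A\in\mathcal P}\in\Gamma$. Averages over $z,z'\in\{0,1\}^m$ and $s\in\Gamma$ are uniform and independent. Information is measured in nats.

\subsection{A Poincar\'e inequality for $L$ Pauli terms}

\begin{lemma}\label{lem:poin}
For every map $\Phi$ from $\Gamma$ to a Euclidean space and every $z'$,
\begin{equation}
\E_s\bigl\|\Phi(s+\phi(0)-\phi(z'))-\Phi(s)\bigr\|^2\le12(L+1)\,\E_{s,z}\bigl\|\Phi(s+\phi(z)-\phi(z'))-\Phi(s)\bigr\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $\delta\in\Gamma$, Parseval's identity gives
\[
\E_s\|\Phi(s+\delta)-\Phi(s)\|^2=\sum_{\xi\in\Gamma}\|\hat\Phi(\xi)\|^2\,|e^{2\pi i\xi\cdot\delta/q}-1|^2 .
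\]
For each $\xi$, choose integer representatives $\xi_A$ and put $f(z)=\frac{2\pi}q\sum_A\xi_A[\chi_A(z)-\chi_A(z')]$. It suffices to show that
\begin{equation}\label{eq:scalar}
|e^{if(0)}-1|^2\le12(L+1)\,\E_z|e^{if(z)}-1|^2 .
\end{equation}

We recover $f(0)$ from a random subspace, as is done for Reed--Muller codes~\cite{akklr}. Put $L'=L+1$ and choose $J=2^j$ with $\frac32L'\le J<3L'$. Let $M$ be a uniform $m\times j$ matrix over $\mathbb F_2$. Call $\eta\in\mathbb F_2^j$ \emph{good} if $\eta\ne M^{\mathsf T}A$ for all $A\in\mathcal P\cup\{0\}$. At least $J-L'$ vectors are good.

For good $\eta$ and each such $A$, we have $\sum_y(-1)^{\eta\cdot y}\chi_A(My)=0$. Since $f$ is a real linear combination of these $\chi_A$,
\[
f(0)=-\sum_{y\ne0}(-1)^{\eta\cdot y}f(My).
\]
Let $\tilde f(z)\in(-\pi,\pi]$ be congruent to $f(z)$ modulo $2\pi$. The coefficients above are integers, so the identity holds modulo $2\pi$ with $\tilde f$ on the right. Because $|e^{i\theta}-1|\le|\theta|$,
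\[
|e^{if(0)}-1|^2\le\Bigl(\sum_{y\ne0}(-1)^{\eta\cdot y}\tilde f(My)\Bigr)^2 .
\]
Sum over good $\eta$, extend the right side to all $\eta$, and apply Parseval's identity on $\mathbb F_2^j$. This gives
\[
(J-L')\,|e^{if(0)}-1|^2\le J\sum_{y\ne0}\tilde f(My)^2 .
\]
Now average over $M$. For $y\ne0$ the vector $My$ is uniform, and $\tilde f^2\le\frac{\pi^2}4|e^{if}-1|^2$. Hence
\[
|e^{if(0)}-1|^2\le\frac{J^2}{J-L'}\,\frac{\pi^2}{4}\,\E_z|e^{if(z)}-1|^2 .
\]
On the chosen range, $J^2/(J-L')\le\frac92L'$. Since $9\pi^2/8<12$, Eq.~\eqref{eq:scalar} follows.
\end{proof}

\subsection{Adaptive linear queries}

\begin{lemma}\label{lem:query}
Let $(z_k)_{k\in\mathcal X}$ be independent and uniform. A deterministic algorithm makes $T$ adaptive queries, each returning $\sum_kw_k\cdot\phi(z_k)\in\mathbb Z_q$ for chosen vectors $w_k\in\Gamma$. It then outputs a list $\mathcal O$ of at most $V$ keys. Then
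\begin{equation}\label{eq:query}
\sum_{x\in\mathcal X}\Pr[x\in\mathcal O\mid z_x=0]\le\Bigl(\sqrt V+20\sqrt{(L+1)T\ln q}\Bigr)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Steps 1, 2 and 4 adapt the direct-sum and Hellinger arguments of Ref.~\cite{bjks}. Combining them with a Poincar\'e inequality, as in Step 3, follows Ref.~\cite{ajp}. Extend the algorithm arbitrarily, within its budget, to answer sequences that cannot occur.

\emph{Step 1: splitting the input.}
For $\mathbf u,\mathbf v\in\Gamma^{\mathcal X}$, run the algorithm as follows. At each query, record $\sum_kw_k\cdot u_k$ and $\sum_kw_k\cdot v_k$, and return their difference. Call the record $\tau\in\mathbb Z_q^{2T}$. It determines all queries and the list. The inputs $(\mathbf u,\mathbf v)$ that produce a given record therefore form a product set.

For each $k$, independently draw a uniform $s_k\in\Gamma$ and a fair bit $\sigma_k$. Set
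\[
(u_k,v_k)=\begin{cases}(s_k+\phi(z_k),\,s_k),&\sigma_k=0,\\ (s_k,\,s_k-\phi(z_k)),&\sigma_k=1.\end{cases}
\]
Then $u_k-v_k=\phi(z_k)$, so the algorithm receives its true answers. Write $\omega_k=(s_k,\sigma_k)$ and $I_x=I(z_x;\tau\mid\omega)$. The $z_x$ are independent given $\omega$, and $\tau$ takes at most $q^{2T}$ values. Thus
\begin{equation}\label{eq:budget}
\sum_xI_x\le I\bigl((z_k)_k;\tau\mid\omega\bigr)\le2T\ln q .
\end{equation}

Fix $x$, and let $\omega_{-x}=(\omega_k)_{k\ne x}$. For $u,v\in\Gamma$, consider the distribution of $(\omega_{-x},\tau)$ when $(u_x,v_x)$ is set to $(u,v)$ and the other coordinates are drawn as above. Let $\Psi(u,v)$ be the unit vector of square roots of its probabilities.

Given $\omega_{-x}$, each remaining $z_k$ affects only one of $\mathbf u$ and $\mathbf v$, so these two vectors are independent. Together with the product-set property, this gives the coordinatewise factorization
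\begin{equation}\label{eq:factor}
\Psi(u,v)_e=a_e(u)\,b_e(v),\qquad a_e,b_e\ge0 .
\end{equation}

\emph{Step 2: from information to distance.}
The inequality $-\ln y\ge1-y$ implies $\mathrm{KL}(p\|p')\ge\|\sqrt p-\sqrt{p'}\|^2$. For distributions $p_z$ with average $\bar p$, it follows that
\[
\E_{z,z'}\|\sqrt{p_z}-\sqrt{p_{z'}}\|^2\le2\,\E_z\|\sqrt{p_z}-\sqrt{\bar p}\|^2\le2\,\E_z\mathrm{KL}(p_z\|\bar p).
\]
The first step holds because the left side is twice the variance of $\sqrt{p_z}$. The last average is the mutual information between $z$ and a sample of $p_z$.

Since $\omega_{-x}$ is independent of $(z_x,\omega_x)$, we have $I_x=I(z_x;\omega_{-x},\tau\mid\omega_x)$. Apply the preceding bound for each value of $\omega_x$ and average. This yields $\Delta_0+\Delta_1\le4I_x$, where
\begin{align*}
\Delta_0&=\E_{s,z,z'}\|\Psi(s+\phi(z),s)-\Psi(s+\phi(z'),s)\|^2,\\
\Delta_1&=\E_{s,z,z'}\|\Psi(s,s-\phi(z))-\Psi(s,s-\phi(z'))\|^2 .
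\end{align*}

\emph{Step 3: from a random ciphertext to the target.}
Put $\Phi_{z'}(s)=\Psi(s+\phi(z'),s)$ and $s'=s+\phi(z)$. Consider the three vectors
\[
\Phi_{z'}(s),\qquad \Psi(s+\phi(z),s)=\Psi(s',s'-\phi(z)),\qquad \Psi(s',s'-\phi(z'))=\Phi_{z'}(s+\phi(z)-\phi(z')).
\]
The first two have mean squared distance $\Delta_0$. The last two have mean squared distance $\Delta_1$, because $s'$ is uniform and independent of $(z,z')$. Hence the first and third have mean squared distance at most $2(\Delta_0+\Delta_1)\le8I_x$. Applying Lemma~\ref{lem:poin} to each $\Phi_{z'}$ and averaging over $z'$ gives
\begin{equation}\label{eq:diag}
\E_{s,z'}\bigl\|\Psi(s+\phi(z'),s)-\Psi\bigl(s+\phi(0),\,s+\phi(0)-\phi(z')\bigr)\bigr\|^2\le96(L+1)I_x .
\end{equation}

\emph{Step 4: changing only one argument.}
Equation~\eqref{eq:factor} and $2b_e(v)b_e(v')\le b_e(v)^2+b_e(v')^2$ give
\[
2\langle\Psi(u,v),\Psi(u',v')\rangle\le\langle\Psi(u,v),\Psi(u',v)\rangle+\langle\Psi(u,v'),\Psi(u',v')\rangle .
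\]
All these vectors have unit length, so the last inner product is at most 1. Therefore
\[
\|\Psi(u,v)-\Psi(u',v)\|^2\le2\|\Psi(u,v)-\Psi(u',v')\|^2 .
\]
Applied to Eq.~\eqref{eq:diag}, this yields
\begin{equation}\label{eq:final}
\E_{s,z'}\|\Psi(s+\phi(z'),s)-\Psi(s+\phi(0),s)\|^2\le192(L+1)I_x .
\end{equation}

\emph{Step 5: summing over keys.}
Restrict both vectors in Eq.~\eqref{eq:final} to the coordinates whose record puts $x$ on the list. The first restriction has mean squared norm $\Pr[x\in\mathcal O]$. The second has squared norm $\Pr[x\in\mathcal O\mid z_x=0]$. By the triangle inequality,
\[
\sqrt{\Pr[x\in\mathcal O\mid z_x=0]}\le\sqrt{\Pr[x\in\mathcal O]}+\sqrt{192(L+1)I_x}.
\]
Take the Euclidean norm over $x$. Then $\sum_x\Pr[x\in\mathcal O]\le V$, Eq.~\eqref{eq:budget} and $384<20^2$ give Eq.~\eqref{eq:query}.
\end{proof}

\subsection{Reduction from a variational attack}

The circuits do not call the cipher, so their samples can be generated from the earlier answers and an independent random seed. Fix this seed, the optimizer's randomness and $C$. The attack is now deterministic.

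Answer every test negatively, and collect the tested keys in a list $\mathcal O$. This run agrees with the real one up to the first positive test. The attack therefore succeeds exactly when $\mathcal O$ contains a candidate.

If an evaluation uses key $k$ exactly $\nu_k$ times, its total cost $\sum_k\nu_kh(z_k)$ is an integer in $[-SR,SR]$. It is determined by its residue modulo $q$. Apart from the known term $c_0\sum_k\nu_k$, this residue is the linear query with $w_k=\nu_k(c_A)_{A\in\mathcal P}$. This holds however the counts $\nu_k$ were chosen.

Let $\Xi$ denote the right side of Eq.~\eqref{eq:query}. Given $k^*=x$, the table $(z_k)$ is distributed as a uniform table conditioned on $z_x=0$. Lemma~\ref{lem:query} with $\mathcal X=\mathcal K$ thus gives $\Pr[k^*\in\mathcal O]\le2^{-n}\Xi$.

Next fix $k^*$ and treat its contribution to each query as a known constant. Lemma~\ref{lem:query} with $\mathcal X=\mathcal K\setminus\{k^*\}$ and a union bound show that $\mathcal O$ contains another candidate with probability at most $2^{-m}\Xi$.

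Adding the two bounds gives the first inequality in Eq.~\eqref{eq:low}. The second follows from the Cauchy--Schwarz inequality. \qed

\section{The shot bound and Grover-enhanced initialization}\label{app:shots}

We prove Proposition~\ref{prop:shots}. Put $U=TS+V$, and first let $g=0$. Give the attack the value $z_k$ of every sampled or tested key, so that it reads at most $U$ entries of the table.

Run it on a uniform table $z'$ independent of $k^*$. The real table is obtained from $z'$ by setting the entry at $k^*$ to zero. The run on $z'$ reads position $k^*$ with probability at most $U2^{-n}$, and reads a zero with probability at most $U2^{-m}$. If neither happens, the real run is identical and fails. Hence $\Ps\le\rho U$.

For general $g$, fix the cipher and $k^*$, and let $\sin^2\vartheta$ be the fraction of keys that are candidates. The Grover operator rotates by $2\vartheta$, so $\bra{\psi_0}G^g\ket{\psi_0}=\cos2g\vartheta$. The whole attack is a measurement on $\ket{\Omega_g}=(G^g\ket{\psi_0})^{\otimes U}$. Let $p_g$ be its success probability, and let $p_0$ be that of the same measurement on $\ket{\Omega_0}$. Then $\sqrt{p_g}\le\sqrt{p_0}+\|\Omega_g-\Omega_0\|$, and
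\[
\|\Omega_g-\Omega_0\|^2=2(1-\cos^U2g\vartheta)\le2U(1-\cos2g\vartheta)\le4Ug^2\sin^2\vartheta .
\]
Averaging over the cipher and $k^*$ gives $\E p_0\le\rho U$ and $\E\sin^2\vartheta\le\rho$. Minkowski's inequality then yields $\sqrt{\Ps}\le(1+2g)\sqrt{\rho U}$. \qed

\end{document}
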